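\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textrm{(\roman*)},font=\normalfont}

\title{Tangle keys: all tangles in quadratic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all the tangles of a connectivity function on $n$ points, of all orders at once, can be stored in $O(n^2)$ bits in such a way that the orientation of any separation by any tangle can be retrieved in strongly polynomial time. This is best possible: with $o(n^2)$ bits, retrieval can require exponentially many evaluations of the function.

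The reason is structural. Every tangle is determined, by a local rule, by a logarithmic number of its minimal elements. We call such a set a key. For any given list of separations one can compute, in polynomial time, linearly many keys which between them reproduce all the tangles of a given order on that list. If the list is a random sample, these keys also orient almost all unseen separations correctly.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Robertson and Seymour~\cite{GMX} devised tangles as a way of speaking about a highly connected region of a graph without saying which vertices belong to it. A tangle of order~$k$ records, for every separation of order less than~$k$, on which side that region lies. The definition makes sense for every \emph{connectivity function}, that is, every symmetric submodular function on the subsets of a finite set. It thereby covers matroids, hypergraphs, the cut-rank function underlying rank-width, and the submodular order functions with which tangles are used to find clusters in data~\cite{TangleBook,Klepper}.

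This indirectness has a price. A connectivity function on $n$ points has only linearly many maximal tangles, but each of them can consist of exponentially many sets. How, then, can tangles be written down so that we can work with them? Three answers have been proposed.

The first is majority vote. Diestel asked in~\cite{ProfilesNew} whether every graph tangle is decided by the majority of some set of vertices. Elbracht, Kneip and Teegen~\cite{Deciders} proved this for weighted sets of vertices, and pointed out that the weights then serve as a compact oracle for the tangle. But they, and independently Geelen, also showed that such weights need not exist for edge cuts of hypergraphs or for matroids. See~\cite{PointSets,Seibt} for more on when they do.

The second answer is the data structure of Grohe and Schweitzer~\cite{GS}. It works for every integer-valued connectivity function and gives access to all tangles of order up to~$k$. Its construction and its membership queries take time~$n^{O(k)}$, which is polynomial only for bounded~$k$. The recent encoding of all low-order separations by Oum and Soko\l owski~\cite{OS}, and the branch-width algorithm of Korhonen and Oum~\cite{KO}, are likewise designed for small order.

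The third answer is the tangle structure tree of von Bergen and Diestel~\cite{TSTs,TSTs2}, which was the starting point for this paper. Structure trees need no submodularity, and they accommodate tangles of any order and of very general types. They display a tangle by its minimal elements, from which its other elements follow by consistency. If consistency is the only means of decoding, none of these minimal elements can be left out. But there can be exponentially many of them, even in a uniform matroid.

So for general connectivity functions and unbounded order, none of these representations is both small and quick to read. We show that such a representation exists, and determine its optimal size up to a constant factor.

Our decoder may consult the order function. It then needs only logarithmically many of the minimal elements of a tangle, a set we call a \emph{key} to it. From the key, the orientation of any separation can be found by minimizing submodular functions. Combining keys with a tree of tangles we obtain our main result: \emph{all the tangles of a connectivity function on $n$ points can be stored in $O(n^2)$ bits so that membership queries take strongly polynomial time.} Neither bound depends on the order of the tangles, and the function may be real-valued.

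The quadratic bound is sharp, and below it the cost of a query jumps from polynomial to exponential. We construct tangles for which no string of $cn^2$ bits, however chosen, allows a given algorithm to answer membership queries with at most $2^{cn}$ evaluations of the function. Here $c>0$ is an absolute constant.

It follows that our data structure cannot, in general, be found in polynomial time. But we can come close in the sense that matters for clustering, where one works with a list of separations supplied by a questionnaire or a heuristic. For any such list and any~$k$ we compute, in strongly polynomial time, at most $3n/2$ keys such that every tangle of order~$k$ agrees on the list with one of them. If the list consists of $O(\frac n\varepsilon\log\frac n\varepsilon)$ samples from an arbitrary distribution on the separations of order~$<k$, then with high probability this agreement extends to all but an $\varepsilon$-fraction of that distribution.

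The paper is laid out as follows. Section~\ref{sec:basics} collects the definitions. In Section~\ref{sec:keys} we introduce keys and prove that short ones exist. In Section~\ref{sec:all} we show how different tangles can share the available space, and in Section~\ref{sec:computing} how keys are computed. Section~\ref{sec:hard} constructs the tangles for our lower bound. In Section~\ref{sec:main} we assemble these parts into our three main theorems. Section~\ref{sec:apps} has applications to profiles, to cluster tangles, and to majority votes. There we shall see that the theorem of Elbracht, Kneip and Teegen does extend to all connectivity functions, once the voters are separations rather than points.

\section{Tangle basics}\label{sec:basics}

\noindent
We use the framework of~\cite{ASS} with the partial order of~\cite{TSTs}, but write oriented separations without arrows.

A \emph{universe} is a finite lattice $\vec U$ with an order-reversing involution $s\mapsto s^*$. Its elements are \emph{oriented separations}, and the pairs $\{s,s^*\}$ are \emph{separations}. An \emph{orientation} of a set of separations contains exactly one element of each. All our universes come with a submodular \emph{order function}, a map $s\mapsto|s|\in\R$ such that $|s|=|s^*|$ and $|r\wedge s|+|r\vee s|\le|r|+|s|$. Applied to $r$ and~$s^*$, this gives
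\begin{equation}\label{eq:posi}
 |r\wedge s^*|+|r^*\wedge s|\le|r|+|s|.
\end{equation}
We write $S_k$ for the set of all separations of order less than~$k$.

\begin{definition}
A \emph{tangle of order~$k$} is an orientation $\tau$ of~$S_k$ that contains no $r,s,t$, distinct or not, with $r\wedge s\le t^*$.
\end{definition}

These are the strong profiles of~\cite[Section~7]{TSTs}. We mostly use the definition in the following form.

\begin{lemma}\label{lem:up}
Let $\tau$ be a tangle of order~$k$, and let $r,s\in\tau$. Then $\tau$ contains every $t\ge r\wedge s$ with $|t|<k$.
\end{lemma}

\begin{proof}
Otherwise $t^*\in\tau$, and $r,s,t^*$ form a forbidden triple.
\end{proof}

Our main example is the lattice of subsets of a set~$V$ of $n\ge2$ points, with complementation $A\mapsto\ol A$ as the involution. Its separations are the bipartitions of~$V$. Here we denote the order function by~$\kappa$, assume that $\kappa(\emptyset)=0$, and call $\kappa$ a \emph{connectivity function}. Then $\kappa\ge0$, and we consider only orders $k>0$. Inequality~\eqref{eq:posi} reads $\kappa(X\sm Y)+\kappa(Y\sm X)\le\kappa(X)+\kappa(Y)$.

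A tangle of~$\kappa$ thus picks one side of every bipartition in~$S_k$ so that every three of the chosen sides have a point in common. If they always have at least $a$ points in common, the tangle has \emph{agreement}~$a$. These are the $\C_a$-tangles, or cluster tangles, of~\cite{TSTs}. We do not forbid singletons in tangles; those without singletons are the tangles of~\cite{GS}.

\begin{lemma}\label{lem:split}
Let $\tau$ be a tangle of~$\kappa$ of order~$k$, and let $A\in\tau$. If both $A\cap C$ and $A\sm C$ have order less than~$k$, then one of them lies in~$\tau$.
\end{lemma}

\begin{proof}
If $A\cap C\notin\tau$, apply Lemma~\ref{lem:up} to $A$ and $\ol{A\cap C}$.
\end{proof}

A tangle is \emph{maximal} if it is not properly contained in another. Every tangle of order~$k$ consists of the sets of order~$<k$ in some maximal tangle, so it suffices to store the maximal ones. Among these are the $n$ \emph{principal} tangles $\tau_v=\{A\subseteq V: v\in A\}$.

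A bipartition \emph{distinguishes} two tangles if they contain different sides of it. It does so \emph{efficiently} if it has the least order among all such bipartitions. Every two maximal tangles are distinguished by some bipartition. Two bipartitions \emph{cross} if each side of one meets each side of the other; otherwise they are \emph{nested}. A nested set of bipartitions of~$V$ with non-empty sides has fewer than $2n$ elements.

Algorithms access $\kappa$ only by evaluating it. We say that they run in \emph{strongly polynomial time} if the number of evaluations and elementary operations they use is bounded by a polynomial in~$n$ and the length of any lists in the input, regardless of~$k$ and of the values of~$\kappa$. We need one tool.

\begin{theorem}[\cite{IFF,Schrijver}]\label{thm:SFM}
Given $X\subseteq Z\subseteq V$, a set $Y$ that minimizes a submodular function subject to $X\subseteq Y\subseteq Z$ can be found in strongly polynomial time. The same holds for submodular functions on the down-sets of a given partial order on~$V$.
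\end{theorem}

\section{Tangle keys}\label{sec:keys}

\noindent
Suppose we know that $r$ lies in a tangle. Consistency then tells us about the separations above~$r$. If we know that $r$ is \emph{minimal} in the tangle we can infer much more: no other element of the tangle can, together with~$r$, force a separation strictly below~$r$ into it. This can rule out one orientation of a separation that crosses~$r$. The following definition captures this inference without referring to the tangle.

\begin{definition}
An oriented separation $r$ \emph{endorses}~$s$ if there exists $t\in\vec U$ such that
\[ r\wedge s^*\le t<r\qquad\text{and}\qquad |t|\le|r|. \]
A set $\Gamma\subseteq\vec U$ \emph{selects}~$s$ if some element of~$\Gamma$ endorses~$s$ and none endorses~$s^*$. It is a \emph{key} to a set $\sigma\subseteq\vec U$ if it selects every element of~$\sigma$.
\end{definition}

No $\Gamma$ selects both $s$ and~$s^*$, so an orientation of a given set of separations is determined by any key to it. Note also that if $r$ endorses~$s$, it endorses every $s'\ge s$.

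For subsets of~$V$, a set $K$ endorses $B$ if and only if we can delete a non-empty subset of $K\cap B$ from~$K$ without increasing its order. This is easy to test.

\begin{lemma}\label{lem:test}
Given $K,B\subseteq V$ we can decide in strongly polynomial time whether $K$ endorses~$B$. If it does, we can find $Y$ with $K\sm B\subseteq Y\subsetneq K$ and $\kappa(Y)\le\kappa(K)$.
\end{lemma}

\begin{proof}
For each $v\in K\cap B$, minimize $\kappa(Y)$ subject to $K\sm B\subseteq Y\subseteq K\sm\{v\}$.
\end{proof}

Two elements of a tangle will usually be incomparable. But one of them always endorses the other, and this makes endorsement far more economical than consistency.%
\footnote{The second half of the next proof is the classical argument that tournaments have dominating sets of logarithmic size. Ko~\cite{Ko} used it in a similar spirit, to show that P-selective sets have small circuits.}

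\begin{lemma}\label{lem:dominate}
Let $M\subseteq\vec U$ be such that $r\not\le s^*$ for all $r,s\in M$. Then $M$ has a subset~$\Gamma$ of size at most $\log_2(|M|+1)$ such that every element of~$M$ is endorsed by an element of~$\Gamma$.
\end{lemma}

\begin{proof}
Let $r,s\in M$, possibly equal. By~\eqref{eq:posi} we have $|r\wedge s^*|\le|r|$ or $|s\wedge r^*|\le|s|$. In the first case $t:=r\wedge s^*$ shows that $r$ endorses~$s$, since $r\not\le s^*$ gives $t<r$. In the second case, likewise, $s$ endorses~$r$.

We now apply induction on $\mu=|M|$, the case $\mu=0$ being trivial. There are at least $\mu+\binom\mu2$ pairs $(r,s)\in M^2$ in which $r$ endorses~$s$. Hence some $r\in M$ endorses at least $(\mu+1)/2$ elements of~$M$. The set $M'$ of the remaining elements satisfies $|M'|+1\le(\mu+1)/2$. Add $r$ to the set which the induction hypothesis provides for~$M'$.
\end{proof}

\begin{theorem}\label{thm:key}
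Every tangle with $\mu$ minimal elements has a key that consists of at most $\log_2(\mu+1)$ of them.
\end{theorem}

\begin{proof}
The set $M$ of minimal elements of a tangle~$\tau$ satisfies the premise of Lemma~\ref{lem:dominate}; let $\Gamma\subseteq M$ be as provided there. Consider any $s\in\tau$. Some element of~$\Gamma$ endorses a minimal element of~$\tau$ below~$s$, and hence endorses~$s$.

Suppose that some $r\in\Gamma$ endorses~$s^*$. Then there exists $t$ with $r\wedge s\le t<r$ and $|t|\le|r|$. By Lemma~\ref{lem:up} we have $t\in\tau$, contrary to the minimality of~$r$.
\end{proof}

A tangle of a connectivity function on $n$ points has at most $2^{n-1}$ elements. Thus:

\begin{corollary}\label{cor:key}
Every tangle of a connectivity function on $n$ points has a key of at most $n$ sets.\qed
\end{corollary}

Keys can be much shorter than this. Let $\kappa(X)=\min\{|X|,|\ol X|\}$, and let $k\le n/3$ be an integer. The sets that miss fewer than $k$ points form a tangle with $\binom n{k-1}$ minimal elements, all of which appear in any structure tree that displays it. Yet each of them endorses every element of the tangle, and so forms a key on its own.

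\section{Keys for all tangles at once}\label{sec:all}

\noindent
Let $\kappa$ be a connectivity function on~$V$. Corollary~\ref{cor:key} lets us store one tangle in $n^2$ bits. In order to store all of them in $O(n^2)$ bits, we give each non-principal maximal tangle its own ground set, a partition of~$V$, so that these ground sets have total size~$O(n)$.

The partitions come from the tree-of-tangles theorem~\cite{GMX,ProfilesNew}. As we allow real orders and principal tangles, we include its short proof, which goes back to~\cite{GMX}.

\begin{lemma}\label{lem:ToT}
There is a nested set $\N$ of bipartitions of~$V$ such that every two maximal tangles are distinguished efficiently by an element of~$\N$.
\end{lemma}

\begin{proof}
Weight the edges of the complete graph on~$V$ by distinct powers of~$2$, and add a small positive multiple of its cut function to~$\kappa$. This yields a connectivity function~$\kappa'$ which takes distinct values on distinct bipartitions, and for which $\kappa'(X)\le\kappa'(Y)$ implies $\kappa(X)\le\kappa(Y)$. For every two maximal tangles, put in~$\N$ the bipartition of least $\kappa'$-value that distinguishes them. It does so efficiently.

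Suppose that $\{A,\ol A\}$ and $\{C,\ol C\}$ in~$\N$ cross, with $\kappa'(A)<\kappa'(C)$. The two tangles for which $\{C,\ol C\}$ was chosen both orient $\{A,\ol A\}$ but are not distinguished by it. Say that both contain~$\ol A$. If $\kappa'(C\sm A)<\kappa'(C)$, then $C\sm A$ distinguishes them by Lemma~\ref{lem:up}, contrary to the choice of~$C$. So $\kappa'(C\sm A)>\kappa'(C)$, and therefore $\kappa'(A\sm C)<\kappa'(A)$ by~\eqref{eq:posi}. The same argument for~$\ol C$ gives $\kappa'(A\cap C)<\kappa'(A)$.

Now consider the two tangles for which $\{A,\ol A\}$ was chosen. The one that contains~$A$ contains $A\cap C$ or $A\sm C$, by Lemma~\ref{lem:split}. The other contains the complements of both. This contradicts the choice of~$A$.
\end{proof}

Fix such a set~$\N$, all of whose elements have non-empty sides. Given a non-principal maximal tangle~$\tau$, consider the sets $D$ such that $\ol D\in\tau$ and $\{D,\ol D\}\in\N$ distinguishes $\tau$ efficiently from some other maximal tangle. Let $\D_\tau$ consist of the maximal such sets~$D$.

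\begin{lemma}\label{lem:parts}
Every $\D_\tau$ is a partition of~$V$ into at least four sets, and $\sum_\tau|\D_\tau|<4n$.
\end{lemma}

\begin{proof}
Two elements of~$\D_\tau$ are incomparable, and their complements meet because they lie in~$\tau$. Since $\N$ is nested, they are disjoint. Every $v\in V$ lies in an element of~$\D_\tau$, since $\N$ distinguishes $\tau$ efficiently from~$\tau_v$. So $\D_\tau$ is a partition. The complements of its elements lie in~$\tau$ and have no common point, so there are at least four.

For the last assertion it suffices to show that no set~$D$ lies in both $\D_\tau$ and~$\D_{\tau'}$ with $\tau\ne\tau'$. Suppose it does. Let $\{E,\ol E\}\in\N$ distinguish these tangles efficiently, with $\ol E\in\tau$ and $E\in\tau'$. As $\ol D$ lies in both tangles, it meets both $E$ and~$\ol E$. Since $\N$ is nested, $D$ is therefore a proper subset of $E$ or of~$\ol E$. This contradicts its maximality for $\tau$ or for~$\tau'$, respectively.
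\end{proof}

A standard uncrossing argument reduces every question about~$\tau$ to one about unions of elements of~$\D_\tau$.

\begin{lemma}\label{lem:reduce}
Let $\tau$ be a non-principal maximal tangle that orients $\{A,\ol A\}$. Given $A$ and~$\D_\tau$ we can find, with $O(n)$ evaluations of~$\kappa$, a union $A'$ of elements of~$\D_\tau$ such that $\kappa(A')\le\kappa(A)$, and such that $A'\in\tau$ if and only if $A\in\tau$.
\end{lemma}

\begin{proof}
Let $D\in\D_\tau$ distinguish $\tau$ efficiently from~$\tau'$. Suppose that both $A\cup D$ and $A\sm D$ have larger order than~$A$. By submodularity and~\eqref{eq:posi}, both $D\cap A$ and $D\sm A$ then have smaller order than~$D$. One of them lies in~$\tau'$, by Lemma~\ref{lem:split}, while $\tau$ contains the complements of both. This contradicts the efficiency of~$D$.

We can thus replace $A$ with $A\cup D$ or $A\sm D$ without increasing its order. The old and the new set agree on $\ol D\in\tau$. By Lemma~\ref{lem:up}, therefore, both or neither of them lie in~$\tau$. Do this for each of the disjoint sets $D\in\D_\tau$ in turn.
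\end{proof}

\section{Computing keys}\label{sec:computing}

\noindent
Let $\kappa$ be a connectivity function on~$V$. Fix an order~$k$, an integer $a$ with $1\le a\le n$, and a set $S\subseteq S_k$. Call an orientation of~$S$ \emph{genuine} if it extends to a tangle of order~$k$ with agreement~$a$.

Our first lemma says that any long list of orientations of~$S$ contains one that is demonstrably not genuine. The idea of exposing such orientations by uncrossing the separations that distinguish them is due to Elbracht, Kneip and Teegen~\cite{Generic}. What we need in addition are bounds on the time this takes and on the number of survivors.

\begin{lemma}\label{lem:prune}
Given $S$ and a set $L$ of more than $3n/(2a)$ orientations of~$S$, we can find in strongly polynomial time an element of~$L$ that is not genuine.
\end{lemma}

\begin{proof}
We treat the elements of~$L$ as additional points. Let $W$ be the disjoint union of $V$ and~$L$, and extend $\kappa$ to a connectivity function on~$W$ by $\kappa(X):=\kappa(X\cap V)$. Call $X\subseteq W$ \emph{sound} if $\kappa(X)<k$ and
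\[ \sigma\in X\iff X\cap V\in\tau \]
for every $\sigma\in L$ and every tangle $\tau\supseteq\sigma$ of order~$k$. For every side $A$ of a bipartition in~$S$, the set $A\cup\{\sigma\in L:A\in\sigma\}$ is sound. Every two elements of~$L$ are separated by one of these sets. Complements of sound sets are sound. By Lemma~\ref{lem:up}, so are the intersection, union and difference of two sound sets whenever they have order less than~$k$.

We shall construct a nested set of bipartitions of~$W$ into non-empty sound sets that separates every two elements of~$L$. Start with the empty set. Suppose the current set does not yet separate $x,y\in L$, and let $\D$ consist of those sides of its elements that contain neither $x$ nor~$y$. Every two elements of~$\D$ are comparable or disjoint. Pick a sound set $R$ with $x\in R$ and $y\notin R$. Let us say that $R$ \emph{splits} $D\in\D$ if $D$ meets both $R$ and~$\ol R$.

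As long as $R$ splits some $D\in\D$ for which $R\cup D$ or $R\sm D$ has order less than~$k$, replace $R$ with such a set. The new set is sound and separates $x$ from~$y$. It splits neither~$D$ nor any element of~$\D$ that was not split before. So we stop after at most $|\D|$ steps.

If $R$ still splits some $D\in\D$, then $\kappa(R\cup D)\ge k$ and $\kappa(R\sm D)\ge k$. By submodularity and~\eqref{eq:posi}, both $D\cap R$ and $D\sm R$ then have order less than~$k$. Hence all the sets in
\[ \{R\}\cup\{\,D\cap R,\ D\sm R: D\in\D\,\} \]
are sound. Every two of them are comparable or disjoint. They separate $x$ from~$y$, as well as every two elements of~$L$ that were separated before. Let the non-empty ones define our new nested set. As nested sets have fewer than $2|W|$ elements and there are at most $|L|^2$ rounds, the construction takes strongly polynomial time.

Now represent the final nested set by a tree~$T$ in the usual way. The edges of~$T$ correspond to the bipartitions, and $W$ is partitioned into possibly empty parts~$W_z$, one for each node~$z$, where $W_z$ is the intersection of the sides facing~$z$ of the edges at~$z$. No part contains two elements of~$L$. By contracting edges at nodes whose part contains none, we may assume that every part contains exactly one. Then $T$ has $|L|\ge2$ nodes.

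Let $p$ be the number of nodes of degree at most~$3$. As $T$ has at least $2(|L|-p)$ leaves, we have $p\ge2|L|/3>n/a$. So for one of these nodes~$z$ we have $|W_z\cap V|<a$. Let $\sigma$ be the element of~$L$ in~$W_z$. Since $W_z$ is an intersection of at most three sound sets containing~$\sigma$, no tangle $\tau\supseteq\sigma$ of order~$k$ has agreement~$a$.
\end{proof}

Next, we compress the survivors. We do not know the minimal elements of the tangles they might extend to. But it is enough to have sets that look minimal as far as $S$ can tell.

\begin{lemma}\label{lem:compress}
Given an orientation $\sigma$ of~$S$, we can in strongly polynomial time either find a key to~$\sigma$ of at most $\log_2(|S|+1)$ sets or establish that $\sigma$ is not genuine.
\end{lemma}

\begin{proof}
For every $B\in\sigma$ start with $K_B:=B$. As long as $K_B$ endorses $\ol C$ for some $C\in\sigma$, use Lemma~\ref{lem:test} to replace $K_B$ with a set $Y$ such that $K_B\cap C\subseteq Y\subsetneq K_B$ and $\kappa(Y)\le\kappa(K_B)$. This happens at most $n$ times for each~$B$.

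By Lemma~\ref{lem:up}, every tangle $\tau\supseteq\sigma$ of order~$k$ contains all the sets~$K_B$ throughout. So if in the end $K_B\cap K_C=\emptyset$ for some $B,C\in\sigma$, then $\sigma$ is not genuine. Otherwise let $\Gamma$ be obtained from $M=\{K_B:B\in\sigma\}$ by the greedy procedure in the proof of Lemma~\ref{lem:dominate}. For every $B\in\sigma$, some element of~$\Gamma$ endorses $K_B$ and hence~$B$. None endorses~$\ol B$, by construction.
\end{proof}

\section{Tangles that are hard to store}\label{sec:hard}

\noindent
In the proof of Lemma~\ref{lem:dominate} we used only that endorsement contains a tournament. We now build a tangle around an arbitrary tournament on exponentially many sets~$B_i$. If $i\to j$, then $B_j$ will give no clue as to whether $B_i$ or $\ol B_i$ lies in the tangle. Moreover, the sets $B_i$ will be hard to find by evaluating the connectivity function.%
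\footnote{Hiding random sets in a submodular function is a familiar source of lower bounds; see~\cite{BH,SF}. The new difficulty is that our sets have to form a tangle, although the two sides of each must look alike.}

Throughout this section $n$ is large, $\gamma:=10^{-7}$, and
\[ N:=2^{\lfloor\gamma n\rfloor},\qquad \theta:=\lceil n/5\rceil,\qquad \rho:=\lfloor n/100\rfloor. \]
Let $B_1,\dots,B_N\subseteq V$, and let $\to$ be a tournament on $[N]=\{1,\dots,N\}$. We call $B_i$ and $\ol B_i$ the \emph{literals} of \emph{index}~$i$. A \emph{corner} is the intersection of two literals with distinct indices. Every arc $i\to j$ gives rise to two \emph{clauses}, the pairs
\[ \{B_i,B_j\}\qquad\text{and}\qquad\{\ol B_i,B_j\}. \]
A set $X$ \emph{leans} on a literal~$P$ if $|X\sm P|\le\rho$. Put $e_P(X):=1$ if it does, and $e_P(X):=0$ if not.

For integers $x\ge0$, let $\varphi(x):=500\binom{\rho+2-x}2$ if $x\le\rho$, and $\varphi(x):=0$ otherwise. Then $\varphi(x)-2\varphi(x+1)+\varphi(x+2)$ is $500$ for $x\le\rho$ and $0$ for $x>\rho$. For every literal~$P$ and every clause $\{P,Q\}$ define
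\[ f_P(X):=\varphi(|X\sm P|),\qquad
 f_{PQ}(X):=\begin{cases}1-e_P(X)-e_Q(X)&\text{if }X\subseteq P\cup Q,\\ 0&\text{otherwise.}\end{cases} \]
Let $f$ be the sum of all these \emph{literal terms} and \emph{clause terms}. With $d:=\varphi(0)$ and $\Lambda:=4d+242$, put
\[ g(X):=\begin{cases}\Lambda|X|&\text{if }|X|<\theta,\\ \Lambda\theta-f(X)&\text{if }|X|\ge\theta,\end{cases}
 \qquad \kappa(X):=g(X)+g(\ol X)-\Lambda\theta. \]
Finally, let $k:=\Lambda\theta-2d+1$. Note that $k=O(n^3)$ depends only on~$n$.

Call the sets $B_i$ \emph{generic} if the size of every Boolean combination of at most twelve of them is within $n/1000$ of its expected value for independent uniformly random subsets of~$V$. By Hoeffding's inequality, such random sets fail to be generic with probability $O(N^{12}e^{-2n/10^6})=o(1)$. For generic sets, any five literals with distinct indices have a point in common. Hence an inclusion between Boolean combinations of at most five of the $B_i$ holds only if it holds \emph{formally}, that is, for all choices of these sets.

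\begin{lemma}\label{lem:few}
Let the $B_i$ be generic, and let $|X|\ge\theta$. Then $X$ leans on at most two literals, and these have distinct indices. At most $121$ clause terms are non-zero at~$X$. Moreover, $0\le f(X)\le\Lambda/2$.
\end{lemma}

\begin{proof}
If $X$ leans on $P$ and~$\ol P$, then $|X|\le2\rho<\theta$. If it leans on three literals with distinct indices, then $|X|\le0.126n+3\rho<\theta$. This proves the first assertion.

A term $f_{PQ}(X)$ equals $-1$ only if $X$ leans on both $P$ and~$Q$, which happens for at most one clause. Consider the clauses with $f_{PQ}(X)=1$. For these, $X\subseteq P\cup Q$ and $X$ leans on neither literal. A literal~$P$ occurs in at most six of them: its partners all contain $X\sm P$, which has more than $n/100$ points, whereas seven literals have at most $(2^{-7}+0.001)n<n/100$ points in common. No six of these clauses involve twelve distinct indices, since $((3/4)^6+0.001)n<\theta$. So there is a set of at most ten indices that meets the indices of each of them. Hence there are at most $20\cdot6=120$ such clauses.

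It follows that $f(X)\le2d+121=\Lambda/2$. And $f(X)\ge0$, since the one possible negative term is accompanied by two positive literal terms.
\end{proof}

\begin{lemma}\label{lem:submodular}
If the $B_i$ are generic, then $\kappa$ is a connectivity function.
\end{lemma}

\begin{proof}
Clearly $\kappa$ is symmetric, and $\kappa(\emptyset)=-f(V)=0$. It suffices to show that $g$ is submodular. Given a set $X$ and distinct $u,v\notin X$, write
\[ \Delta h:=h(X\cup\{u,v\})-h(X\cup\{u\})-h(X\cup\{v\})+h(X) \]
for any set function~$h$. We have to show that $\Delta g\le0$.

If $|X|\le\theta-3$ then $\Delta g=0$. If $|X|=\theta-2$ then $\Delta g=-f(X\cup\{u,v\})\le0$. If $|X|=\theta-1$ then $\Delta g\le f(X\cup\{u\})+f(X\cup\{v\})-\Lambda\le0$, by Lemma~\ref{lem:few}. So let $|X|\ge\theta$. Our aim now is to show that $\Delta f\ge0$.

Call a literal $P$ \emph{critical} if $X$ leans on~$P$ and $u,v\notin P$. Then $\Delta f_P=500$ if $P$ is critical, and $\Delta f_P=0$ otherwise. By Lemma~\ref{lem:few}, the clause terms contribute at least $-4\cdot121$ to~$\Delta f$. So we are done if there is a critical literal.

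Assume that there is none. We show that $\Delta f_{PQ}\ge0$ for every clause. We may assume that $X\subseteq P\cup Q$, as otherwise all four values vanish. There are three cases.

If $u,v\in P\cup Q$, then $\Delta f_{PQ}=-\Delta e_P-\Delta e_Q$. This is zero, since $\Delta e_P\ne0$ would make $P$ critical, and likewise for~$Q$.

If $u\notin P\cup Q$ and $v\in P\cup Q$, say, then $\Delta f_{PQ}=f_{PQ}(X)-f_{PQ}(X\cup\{v\})$. This too is zero. For if $e_P(X\cup\{v\})\ne e_P(X)$, then $X$ leans on~$P$ and $v\notin P$, which makes $P$ critical; and likewise for~$Q$.

If $u,v\notin P\cup Q$, then $X$ leans on neither $P$ nor~$Q$, and $\Delta f_{PQ}=f_{PQ}(X)=1$.
\end{proof}

\begin{lemma}\label{lem:hardtangle}
If the $B_i$ are generic, then $\kappa$ has a tangle of order~$k$ that contains $B_1,\dots,B_N$.
\end{lemma}

\begin{proof}
If $|X|,|\ol X|\ge\theta$, then
\begin{equation}\label{eq:order}
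 \kappa(X)=k-1+2d-f(X)-f(\ol X).
\end{equation}
A literal~$P$ leans only on itself. It is contained in the union of a clause only if it belongs to that clause, whose term then vanishes at~$P$. So $f(P)=d$, and $\kappa(B_i)=k-1$ for all~$i$.

Next, let $X=B_i\cap B_j$ with $i\ne j$. This set leans on $B_i$ and $B_j$ only. A clause whose union contains~$X$ must include one of these two literals. Its term vanishes at~$X$ unless it is the clause $\{B_i,B_j\}$, whose term is~$-1$. So $f(X)=2d-1$. The set $\ol X=\ol B_i\cup\ol B_j$ leans on no literal. It lies in the union of no clause, because $\{\ol B_i,\ol B_j\}$ is not a clause. So $f(\ol X)=0$, and
\begin{equation}\label{eq:corner}
 \kappa(B_i\cap B_j)=k.
\end{equation}

We claim that if $|X|,|\ol X|\ge\theta$ and $\kappa(X)<k$, then either $X$ is a literal or one of $X,\ol X$ is contained in a corner. If $X$ leans on~$P$ and $\ol X$ leans on~$Q$, then $P\cup Q$ misses at most $2\rho$ points, so $Q=\ol P$. With Lemma~\ref{lem:few} it follows that at most two literal terms contribute to $f(X)+f(\ol X)$. The clause terms contribute at most $242<\varphi(0)-\varphi(1)$. Since $f(X)+f(\ol X)\ge2d$ by~\eqref{eq:order}, there must be two literal terms of value $d=\varphi(0)$. So either $X\subseteq P$ and $\ol X\subseteq\ol P$ for some literal~$P$, or one of $X,\ol X$ is contained in two literals. This proves the claim.

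Let $\tau$ contain all the $B_i$, as well as the larger side of every other bipartition in~$S_k$. Call the smaller sides of these other bipartitions \emph{minor}. A minor set has at most $0.251n$ points, and it is contained in a corner if it has at least $\theta$ points. We have to show that $V$ is not covered by three sets each of which is minor or of the form~$\ol B_i$. Three minor sets are too small for this, and any three of the $B_i$ have a point in common.

Suppose that $V=\ol B_i\cup\ol B_j\cup X$ with $X$ minor. Then $X\supseteq B_i\cap B_j$, so $i\ne j$ and $X$ is contained in a corner. This corner can only be $B_i\cap B_j$. Thus $X=B_i\cap B_j$, which contradicts~\eqref{eq:corner}.

Suppose finally that $V=\ol B_j\cup X\cup Y$ with $X,Y$ minor. Then $X$ and $Y$ each have at least $(0.499-0.251)n\ge\theta$ points, so they are contained in corners. These two corners cover~$B_j$, and hence do so formally. This is possible only if they are $B_j\cap B_i$ and $B_j\cap\ol B_i$ for some~$i$. But then $X$ or $Y$ equals $B_i\cap B_j$, again contradicting~\eqref{eq:corner}.
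\end{proof}

It remains to say in what sense the $B_i$ are hidden. For this we do not assume that they are generic. Given $J\subseteq[N]$, let $\kappa_J$ be defined like~$\kappa$, but using only the literals and clauses all of whose indices lie in~$J$.

Consider a set $X\subseteq V$ and a set $R\subseteq[N]\sm J$ of one or two indices. We say that $X$ \emph{reveals $R$ over~$J$} if some $Y\in\{X,\ol X\}$ with $|Y|\ge\theta$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $R=\{j\}$, and $Y$ leans on a literal of index~$j$;
\item $R=\{j\}$, and for some literal $Q$ with index in~$J$ the set $Y\sm Q$ has more than $\rho$ points and is contained in a literal of index~$j$;
\item $|R|=2$, and $Y\subseteq P\cup Q$ for two literals $P,Q$ whose indices form~$R$.
\end{enumerate}

\begin{lemma}\label{lem:hidden}
Let $J\subseteq[N]$ with $|J|\le n$, and let $X\subseteq V$.
\begin{enumerate}
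\item If $X$ reveals no set over~$J$, then $\kappa(X)=\kappa_J(X)$.
\item Fix $X$, $R$ and the $B_j$ with $j\in J$, and choose the $B_j$ with $j\in R$ independently and uniformly at random. Then $X$ reveals $R$ over~$J$ with probability at most~$2^{-n/200}$.
\item If $i\notin J$ and $i\to j$ for all $j\in J$, then $\kappa_{J\cup\{i\}}$ does not change when $B_i$ is replaced with~$\ol B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\kappa(X)\ne\kappa_J(X)$, then some term involving an index outside~$J$ is non-zero at some $Y\in\{X,\ol X\}$ with $|Y|\ge\theta$. If this is a literal term, or a clause term of value~$-1$, we have~(a). If it is a clause term of value~$1$, we have (b) or~(c).

(ii) Fix $Y$ and the literals concerned. The event in~(a) has probability at most $e^{-0.08n}$ by Hoeffding's inequality, as $\rho\le|Y|/20$. That in~(b) has probability at most $2^{-n/100}$, and that in~(c) at most $(3/4)^{n/5}$. There are $O(n)$ such events.

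(iii) The replacement swaps the two literals of index~$i$, and it swaps the two clauses of each arc $i\to j$.
\end{proof}

\section{The tangle storage theorems}\label{sec:main}

\noindent
We can now state and prove our main results. The first says that quadratic space suffices for all the tangles of a connectivity function.

\begin{theorem}\label{thm:main}
There is a strongly polynomial algorithm with the following property. For every connectivity function $\kappa$ on a set $V$ of $n$ points there are a string of $O(n^2)$ bits and an enumeration $\tau_1,\dots,\tau_p$ of the maximal tangles of~$\kappa$, where $p<2n$, such that the algorithm, given this string, an index~$i$ and a set $A\subseteq V$, decides whether $A\in\tau_i$.
\end{theorem}

\begin{proof}
The $n$ principal tangles need no storage. By Lemma~\ref{lem:parts} there are fewer than $n$ other maximal tangles. Let $\tau$ be one of these, of order~$k$ say.

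The map $\kappa_\tau\colon\mathcal X\mapsto\kappa(\bigcup\mathcal X)$ is a connectivity function on the ground set~$\D_\tau$. The sets $\mathcal X\subseteq\D_\tau$ with $\bigcup\mathcal X\in\tau$ form a tangle of~$\kappa_\tau$ of order~$k$. By Corollary~\ref{cor:key}, this tangle has a key $\Gamma_\tau$ that consists of at most $|\D_\tau|$ subsets of~$\D_\tau$.

For each~$\tau$ we store $\D_\tau$, the key~$\Gamma_\tau$, and one set $X_\tau\in\tau$ of maximum order. This takes $O(n|\D_\tau|)$ bits. By Lemma~\ref{lem:parts}, the total is~$O(n^2)$.

Now let $A$ be given. If $\kappa(A)>\kappa(X_\tau)$, then $A\notin\tau$. Otherwise $\tau$ orients $\{A,\ol A\}$, and Lemma~\ref{lem:reduce} finds $\mathcal X\subseteq\D_\tau$ with $\kappa_\tau(\mathcal X)<k$ such that $A\in\tau$ if and only if $\bigcup\mathcal X\in\tau$. This is the case if and only if some element of~$\Gamma_\tau$ endorses~$\mathcal X$, which we test by Lemma~\ref{lem:test}.
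\end{proof}

Since $\kappa$ determines its tangles, an algorithm with unlimited time needs only the index and the order of a tangle to identify it. One might therefore hope to trade a little time for a lot of space. Our second theorem shows that this is impossible, even for a single tangle.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that for every large enough~$n$ there exists $k=O(n^3)$ with the following property. Consider any deterministic algorithm that is given a bit string and a subset~$A$ of an $n$-set~$V$, and which evaluates a connectivity function on~$V$ at most $2^{cn}$ times. Then there is an integer-valued connectivity function on~$V$ with a tangle $\tau$ of order~$k$ such that no string of at most $cn^2$ bits makes the algorithm decide correctly, for all $A$ of order less than~$k$, whether $A\in\tau$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:hard}. Let $c:=\gamma/3000$ and $\ell:=\lfloor\frac16\log_2N\rfloor$. There are at most $2^{n^2}$ sets $J\subseteq[N]$ with $|J|\le3\ell$. For each of these let
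\[ I(J):=\{\,i\in[N]\sm J: i\to j\text{ for all }j\in J\,\}. \]
In a random tournament, $|I(J)|$ is binomially distributed with mean at least $(N-3\ell)/\sqrt N$. By Chernoff's bound it is less than $\sqrt N/2$ with probability $e^{-\Omega(\sqrt N)}$. So we can fix a tournament in which $|I(J)|\ge\sqrt N/2$ for all these~$J$.

Choose $B_1,\dots,B_N$ independently and uniformly at random. Fix a point $v_0\in V$, and let $A_i$ be whichever of $B_i,\ol B_i$ contains~$v_0$. We shall run the algorithm also with functions that may fail to be submodular; in any case we stop it after at most $2^{\gamma n}$ evaluations. Call a string \emph{successful} if with this string and the function~$\kappa$ the algorithm accepts precisely those $A_i$ that equal~$B_i$.

Fix a string. We shall show that it is very unlikely to be successful. For $i\notin J$, the \emph{$(i,J)$-run} is the run of the algorithm on this string and~$A_i$ in which evaluations are answered by $\kappa_{J\cup\{i\}}$. It depends only on the $B_j$ with $j\in J\cup\{i\}$.

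Consider the following process. Start with $J=\emptyset$. As long as there is some $i\notin J$ whose $(i,J)$-run evaluates a set that reveals some $R$ over $J\cup\{i\}$, pick such a pair $(i,R)$ and add $i$ and the elements of~$R$ to~$J$.

We first bound the probability that this process makes $\ell$ steps. There are at most $N^{3\ell}$ possible sequences $(i_1,R_1),\dots,(i_\ell,R_\ell)$. Fix one of them, and expose the sets $B_j$ in the order in which their indices appear in it. The run in step~$h$ is determined before the sets with index in~$R_h$ are exposed. By Lemma~\ref{lem:hidden}\,(ii), it evaluates a set that reveals~$R_h$ with conditional probability at most $2^{\gamma n-n/200}$. Hence the process makes $\ell$ steps with probability at most
\[ \big(2^{4\gamma n-n/200}\big)^\ell\le2^{-n\ell/400}\le2^{-\gamma n^2/2500}. \]

If it makes fewer steps, it ends with a set $J$ of size at most~$3\ell$. For every $i\notin J$, the $(i,J)$-run then coincides with the run on~$A_i$ that uses $\kappa$ itself, by Lemma~\ref{lem:hidden}\,(i). So if our string is successful in this case, there is a set $J$ with $|J|\le3\ell$ such that for every $i\in I(J)$ the $(i,J)$-run accepts if and only if $A_i=B_i$.

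Let us bound the probability of this for a fixed~$J$. Condition on the $B_j$ with $j\in J$ and on the $A_i$ with $i\in I(J)$. By Lemma~\ref{lem:hidden}\,(iii), this determines the $(i,J)$-runs for all $i\in I(J)$. But the events $A_i=B_i$ are still independent, each of probability~$1/2$. So all these runs are right with probability at most $2^{-\sqrt N/2}$.

Altogether, our string is successful with probability at most
\[ 2^{-\gamma n^2/2500}+2^{n^2-\sqrt N/2}. \]
There are fewer than $2^{cn^2+1}$ strings of at most $cn^2$ bits. So with probability $1-o(1)$ none of them is successful and the $B_i$ are generic. The function $\kappa$ and the tangle from Lemmas \ref{lem:submodular} and~\ref{lem:hardtangle} are then as required.
\end{proof}

Theorem~\ref{thm:lower} has two further consequences. First, some tangles have no key of at most $cn$ sets, since a key can serve as the string. So Corollary~\ref{cor:key} is best possible up to a constant factor. Second, the string in Theorem~\ref{thm:main} cannot always be found with $2^{o(n)}$ evaluations of~$\kappa$. For if it could, we would only have to store the index of a maximal tangle containing~$\tau$.

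Our third theorem shows that this obstacle disappears if we want to know the tangles only on a given set of separations, or only on most separations.

\begin{theorem}\label{thm:compute}
There is a strongly polynomial algorithm which, given a connectivity function on $n$ points, an order~$k$, an integer $a$ with $1\le a\le n$, and a non-empty set $S\subseteq S_k$, outputs at most $3n/(2a)$ families $\Gamma$, each of at most $\log_2(|S|+1)$ sets, with the following properties.
\begin{enumerate}
\item For every tangle $\tau$ of order~$k$ with agreement~$a$, one of the families~$\Gamma$ is a key to the orientation of~$S$ contained in~$\tau$.
\item Let $\pi$ be any probability distribution on~$S_k$, and let $0<\varepsilon\le1$. Suppose that $S$ is obtained by $m=\lceil C\frac n\varepsilon\log_2\frac n\varepsilon\rceil$ independent draws from~$\pi$, where $C$ is a suitable absolute constant. Then with probability at least $1-2^{-n}$ the following holds for all $\tau$ and~$\Gamma$ as in~{\rm(i)}: the bipartitions whose side in~$\tau$ is selected by~$\Gamma$ have $\pi$-measure at least $1-\varepsilon$.
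\end{enumerate}
\end{theorem}

\begin{proof}
(i) Enumerate $S$. For $j=0,\dots,|S|$ we compute a list of at most $3n/(2a)$ orientations of its first $j$ elements that includes all the genuine ones. We start with the empty orientation. In each step we extend every orientation on the list in both possible ways, and then apply Lemma~\ref{lem:prune} until the list is short enough again. No genuine orientation is lost, since restrictions of genuine orientations are genuine. At the end we apply Lemma~\ref{lem:compress} to every orientation on the list and output the keys it finds.

(ii) This is an instance of Occam's razor~\cite{Occam}. By~(i), applied with $S=S_k$ and $a=1$, there are at most $3n/2$ tangles of order~$k$. There are at most $2^{n\log_2(m+1)}$ non-empty families of at most $\log_2(m+1)$ sets. If a tangle $\tau$ and such a family~$\Gamma$ violate the conclusion, then $\Gamma$ selects the side in~$\tau$ of all $m$ samples with probability at most $e^{-\varepsilon m}$. So (ii) fails with probability at most
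\[ \tfrac32\,n\cdot2^{n\log_2(m+1)}\,e^{-\varepsilon m}, \]
which is at most $2^{-n}$ if $C$ is large enough.
\end{proof}

Note that the samples in~(ii) come without orientations: the algorithm is told nothing about the tangles. Its guarantee is one-sided, in that some of the families it outputs may belong to no tangle.

\section{Applications: profiles, majority votes, and cluster tangles}\label{sec:apps}

\noindent
We proved Theorem~\ref{thm:key} for arbitrary universes, so let us begin with separations other than bipartitions. In a distributive universe, our tangles of order~$k$ are precisely the \emph{regular profiles} of~$S_k$; see \cite[Lemma~7.2]{TSTs} and the remark following it. These include the tangles and the $k$-blocks of a graph.

By Birkhoff's theorem, a distributive universe is the lattice of down-sets of some poset. Let us assume that it is given in this form, and that we can evaluate its involution and its order function.

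\begin{corollary}
Let $\vec U$ be a universe given by the down-sets of a poset with $h\ge1$ elements, with a submodular order function. Every regular profile of any $S_k$ can be stored in $h^2$ bits, from which its orientation of any separation in~$S_k$ can be found in time strongly polynomial in~$h$.
\end{corollary}

\begin{proof}
The profile has at most $2^{h-1}$ elements. By Theorem~\ref{thm:key} it has a key of at most $h$ down-sets. To test whether $r$ endorses~$s$, consider each maximal element~$x$ of the down-set~$r$ that does not lie in $r\wedge s^*$. Use Theorem~\ref{thm:SFM} to minimize the order over the down-sets between $r\wedge s^*$ and $r\sm\{x\}$.
\end{proof}

Next, majority votes. We noted in the introduction that tangles of matroids need not be decided by weighted points, and Diestel, Elbracht and Jacobs~\cite{PointSets} asked how far the known results on such votes extend to other submodular order functions. The following theorem gives a form of majority vote that works for all connectivity functions. The voters are minimal elements~$K$ of the tangle, and each compares the orders of the two pieces into which it is cut.

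The proof adapts the linear programming argument of~\cite{Deciders}. Indeed, for graph separations $r=(C,D)$ and $s=(A,B)$ the difference $|r\wedge s|-|r\wedge s^*|$ equals $|B\cap C\cap D|-|A\cap C\cap D|$, the quantity considered there.

\begin{theorem}\label{thm:vote}
Let $\tau$ be a tangle of order~$k$ of a connectivity function $\kappa$ on $n$ points, not contained in a principal tangle. Then there are weights $w_K\ge0$ on the minimal elements $K$ of~$\tau$ such that
\[ \sum_Kw_K\,\kappa(K\cap B)>\sum_Kw_K\,\kappa(K\cap\ol B)\qquad\text{for all }B\in\tau. \]
If $\kappa$ and $k$ are integral, the weights can be chosen as integers with sum~$2k^2n$.
\end{theorem}

\begin{proof}
Let $\delta_K(B):=\kappa(K\cap B)-\kappa(K\sm B)$. For $B\subseteq B'$, inequality~\eqref{eq:posi} applied to $K\cap B'$ and $K\sm B$ shows that $\delta_K(B)\le\delta_K(B')$. So it suffices to treat the minimal $B\in\tau$. Moreover, $\delta_K(B)$ lies between $\delta_K(\emptyset)=-\kappa(K)$ and $\delta_K(V)=\kappa(K)<k$.

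Let $K,K'$ be distinct minimal elements of~$\tau$. By Lemma~\ref{lem:up} we have $\kappa(K\cap K')\ge k$. Hence, by~\eqref{eq:posi},
\[ \delta_K(K')+\delta_{K'}(K)\ge2k-\kappa(K)-\kappa(K')>0. \]
Also $\delta_K(K)=\kappa(K)>0$. For if $\kappa(K)=0$, then every $B\in\tau$ satisfies $\kappa(K\cap B)\le\kappa(B)<k$. Then $K\cap B\in\tau$, so $K\subseteq B$, and $\tau$ is contained in a principal tangle.

So all entries of the symmetric part of the matrix $H=(\delta_K(K'))_{K,K'}$ are at least some $\eta>0$, and in the integral case we may take $\eta=1$. Thus $q^{\top}\!Hq\ge\eta$ for every probability vector~$q$. By the minimax theorem there is a probability vector~$w$ such that $\sum_Kw_K\delta_K(K')\ge\eta$ for all~$K'$. This proves the first assertion.

In the integral case, draw $2k^2n$ sets $K$ independently according to~$w$. For each~$K'$, the sum of the corresponding values $\delta_K(K')$ fails to be positive with probability at most~$e^{-n}$, by Hoeffding's inequality. As there are fewer than $2^n$ sets~$K'$, some outcome works for all of them.
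\end{proof}

For matroids and for cut-rank functions, Theorem~\ref{thm:vote} offers an alternative to keys that takes more space but needs no minimization. A tangle is evaluated by computing $4k^2n$ values of~$\kappa$ and comparing two sums.

Finally, consider cluster tangles. In applications one fixes a submodular order function on the bipartitions of a dataset~$V$, generates a set $S$ of bipartitions of order less than some~$k$, and searches for the \emph{$\C_a$-tangles of~$S$}: the orientations of~$S$ in which every three sides share at least $a$ points~\cite{TSTs,TangleBook,Klepper}. Those that do not extend to a $\C_a$-tangle of all of~$S_k$ are artefacts of the choice of~$S$.

These artefacts can swamp the search. Let $V=\mathbb F_2^{\,b}$ with $b\ge3$, and let $S$ consist of the $n/2$ bipartitions defined by the linear forms with an odd number of non-zero coefficients. Any three of these forms are linearly independent. So for $a\le n/8$ all $2^{n/2}$ orientations of~$S$ are $\C_a$-tangles of~$S$, and a structure tree has a leaf for each of them. Theorem~\ref{thm:compute} shows that such an explosion can always be avoided without losing a cluster.

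\begin{corollary}
Given a connectivity function on $n$ points, an order~$k$, an integer $a$ with $1\le a\le n$, and a set $S\subseteq S_k$, we can compute in strongly polynomial time at most $3n/(2a)$ $\C_a$-tangles of~$S$ that include all those which extend to $\C_a$-tangles of~$S_k$.
\end{corollary}

\begin{proof}
Take the final list of orientations from the proof of Theorem~\ref{thm:compute}\,(i), and discard those that contain three sides with fewer than $a$ points in common.
\end{proof}

\end{document}
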